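\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{tikz}
\usepackage{xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\mis}{\textnormal{\textsc{Max Independent Set}}\xspace}
\newcommand{\smis}{\textnormal{\textsc{MIS}}\xspace}
\newcommand{\fvs}{\textnormal{\textsc{Feedback Vertex Set}}\xspace}
\newcommand{\oct}{\textnormal{\textsc{Odd Cycle Transversal}}\xspace}
\newcommand{\lcol}{\textnormal{\textsc{List $3$-Coloring}}\xspace}
\DeclareMathOperator{\maxcut}{MaxCut}
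\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Max Independent Set Is NP-hard for Almost Every\\ Forbidden Residue of Hole Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the tractability of \mis (\smis) in even-hole-free graphs does not extend to larger moduli.
For every $q\ge5$, \smis is NP-hard in graphs with no hole of length divisible by~$q$.
More generally, it is NP-hard in graphs with no hole of length at least~5 congruent to $r$ modulo~$q$, for every residue class other than the even numbers, the odd numbers, and the multiples of~3.
The 4-holes can be forbidden along with the rest of their class, unless $q$ is a power of~2.

For \fvs, \oct and \lcol we obtain a full dichotomy.
These problems are NP-hard whenever the holes of one residue class are forbidden, with the sole exception of even-hole-free graphs.
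We do not determine the complexity of \smis in odd-hole-free graphs, nor in graphs with no hole of length divisible by~3.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{hole} is an induced cycle of length at least~4, and it is \emph{long} if its length is at least~5.
The \mis problem (\smis) is polynomial-time solvable in graphs with no long hole~\cite{ACPRT}, and quasipolynomial-time solvable whenever hole lengths are bounded~\cite{GLPPR}.
Holes may be arbitrarily long if their parity is restricted.
In even-hole-free graphs, \smis has a quasipolynomial algorithm~\cite{TIN4}, and a polynomial one was recently announced~\cite{EHF}.
It is polynomial in perfect graphs~\cite{GLS}, while its complexity in odd-hole-free graphs is a well-known open problem; see~\cite{BM}.

For $q\ge2$ and $0\le r<q$, let $\cH_{r,q}$ be the class of graphs with no hole of length congruent to $r$ modulo~$q$.
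As far as $\chi$-boundedness is concerned, nothing distinguishes the modulus~2.
Scott and Seymour proved that in each class $\cH_{r,q}$ the chromatic number is bounded by a function of the clique number~\cite{SS19}.
This extended earlier theorems on odd holes~\cite{SS16} and on induced cycles of length divisible by~3~\cite{BCT}.
We study the algorithmic counterpart.

\begin{question}\label{q:main}
For which $r$ and $q$ can \mis be solved in (quasi)polynomial time on $\cH_{r,q}$?
\end{question}

The two cases with $q=2$ are classical, but we have not seen the question in print for general~$q$.
Poljak's subdivision argument~\cite{Poljak} gives NP-hardness when some odd divisor of $q$ does not divide~$r$.
It says nothing when $q$ is a power of~2, or when $r=0$.
The case $r=0$ is the direct generalization of even-hole-free graphs, and there no way of subdividing all the edges can succeed.
Indeed, Thomassen showed that every graph of large enough treewidth has a cycle of length divisible by~$q$~\cite{Thomassen}, and after all edges are subdivided every cycle is a hole.

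\subparagraph*{Our contributions.}
Let $\cL_{r,q}$ be the class of graphs with no \emph{long} hole of length congruent to $r$ modulo~$q$.
Thus $\cL_{r,q}=\cH_{r,q}$ unless $r\equiv4\pmod q$.
We answer Question~\ref{q:main} for almost all pairs $(r,q)$.

\begin{theorem}\label{thm:main}
Let $q\ge3$ and $0\le r<q$, with $(r,q)\ne(0,3)$.
Then \smis is NP-hard on $\cL_{r,q}$.
It is NP-hard on $\cH_{r,q}$ as well, except possibly when $q$ is a power of~$2$ and $r\equiv4\pmod q$.
\end{theorem}

In particular, \smis is NP-hard on $\cH_{0,q}$ for every $q\ge5$.
It is also NP-hard on $\cH_{1,4}$, $\cH_{2,4}$ and $\cH_{3,4}$.
So forbidding every second even length, or every second odd length, does not help.
Theorem~\ref{thm:main} follows from a statement in which most lengths are forbidden at once.

\begin{theorem}\label{thm:tech}
\smis is NP-hard on each of the following classes of $K_5$-free graphs:
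\begin{enumerate}
\item[(a)] for any fixed $q\ge2$ and even $b$, those in which every long hole has length congruent to $b$, $b+1$ or $b+2$ modulo~$q$;
\item[(b)] for any fixed $b\in\{0,2\}$, those in which every long even hole has length congruent to $b$ modulo~$4$.
\end{enumerate}
\end{theorem}

We reduce from \textsc{Max Cut}.
The instance consists of rows that cross a common sequence of columns.
In each column, every row splits into two parallel paths, its \emph{lanes}, and the lanes of one kind are completely joined to the lanes of the other kind; see Figure~\ref{fig:lanes}.
An independent set thus selects one kind of lane in each column, and these selections define a cut.

The encoding of \textsc{Max Cut} by rows crossing bicliques is due to Bonnet and Chang~\cite{BC}, who used it to show that \smis is NP-hard when a planar induced minor is excluded; see also~\cite{CMPR}.
We also need their observation that two vertices on opposite sides of such a biclique dominate a separator.
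Our contribution is the control of hole lengths.
We show that a hole of length at least~6 consists of two monotone paths between two columns, closed by one or two edges at each end.
Spacing the columns evenly makes the choice of columns irrelevant modulo~$q$, and the length of the lanes then shifts the three resulting residues to where we want them.
For part~(b), we end the join two vertices early on one kind of lane, which merges the two even residues modulo~4.

The reduction is quadratic, so it gives a lower bound under the Exponential-Time Hypothesis (ETH).

\begin{corollary}\label{cor:eth}
Unless the ETH fails, \smis has no $2^{o(\sqrt N)}$-time algorithm on the $N$-vertex graphs of any class on which Theorem~\ref{thm:main} or~\ref{thm:tech} shows it to be NP-hard.
\end{corollary}

For three other problems that are easy on chordal graphs, allowing a single residue already gives hardness.

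\begin{theorem}\label{thm:more}
For any fixed $q\ge2$ and even $b$, the problems \fvs, \oct and \lcol are NP-hard on $K_4$-free graphs in which every hole has length congruent to $b$ modulo~$q$.
\end{theorem}

The proof uses the arrays of Pohoata~\cite{Pohoata} and Davies~\cite{Davies}.
Reductions in which each of a sequence of vertices is complete to a separating block of every row appear in~\cite{BC}, for \fvs and \textsc{$3$-Coloring}.
Our rows are plain paths with triangles attached, so that all hole lengths can be computed.
Combined with known results on even-hole-free graphs, Theorem~\ref{thm:more} classifies these problems completely.

\begin{corollary}\label{cor:dichotomy}
If $(r,q)=(0,2)$, then on $\cH_{r,q}$ the problem \lcol is polynomial-time solvable, and \fvs and \oct are quasipolynomial-time solvable.
For every other pair $(r,q)$, all three problems are NP-hard on $\cH_{r,q}$.
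\end{corollary}

Table~\ref{tab:summary} sums up the results.

\begin{table}[!ht]
\centering
\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{lccccc}
Problem & $\cH_{0,2}$ & $\cH_{1,2}$ & $\cH_{0,3}$ & $q=2^a\ge4$, $r\equiv4$ & all other $\cH_{r,q}$\\
\midrule
\mis & P~\cite{EHF} & ? & ? & ?$^{\ast}$ & \textbf{NP-c}\\
\fvs & QP~\cite{TIN4} & \textbf{NP-c} & \textbf{NP-c} & \textbf{NP-c} & \textbf{NP-c}\\
\oct & QP~\cite{TIN4} & \textbf{NP-c} & \textbf{NP-c} & \textbf{NP-c} & \textbf{NP-c}\\
\lcol & P~\cite{XV} & \textbf{NP-c} & \textbf{NP-c} & \textbf{NP-c} & \textbf{NP-c}\\
\bottomrule
\end{tabular}
\caption{The decision problems on $\cH_{r,q}$, where QP stands for quasipolynomial time.
Bold entries are proved here.
They include some cases with $r\ne0$ that also follow from standard subdivision arguments.
The starred entry is NP-complete once 4-holes are allowed.}
\label{tab:summary}
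\end{table}

\subparagraph*{Future work.}
Our classification for \smis is not complete.
The main case left is that of odd-hole-free graphs.
Three consecutive residues cover all of $\mathbb Z_3$, so Theorem~\ref{thm:tech} also misses the following one.

\begin{question}
Is \smis solvable in (quasi)polynomial time on $\cH_{0,3}$?
\end{question}

The remaining classes $\cH_{r,q}$ contain no 4-hole, so a hardness proof for them cannot use induced bicliques.

\begin{question}
Let $a\ge2$. Is \smis NP-hard on graphs with no hole of length congruent to $4$ modulo~$2^a$?
\end{question}

\paragraph{Organization.}
Section~\ref{sec:prelim} collects the known results that we use.
Section~\ref{sec:mis} proves Theorems~\ref{thm:main} and~\ref{thm:tech} and Corollary~\ref{cor:eth}.
Section~\ref{sec:more} proves Theorem~\ref{thm:more} and Corollary~\ref{cor:dichotomy}.

\section{Preliminaries}\label{sec:prelim}

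We write $[i,j]$ for the set of integers from $i$ to $j$, and $[j]$ for $[1,j]$.

\subsection{Notation}

Graphs are finite and simple.
The length of a path or cycle is its number of edges.
We denote by $\alpha(G)$, $\tau(G)$ and $\maxcut(G)$ the largest size of an independent set, the smallest size of a vertex cover, and the largest number of edges in a cut.
In \fvs and \oct, one must delete as few vertices as possible to obtain a forest and a bipartite graph, respectively.
In \lcol, each vertex has a list contained in $\{1,2,3\}$, and one asks for a proper coloring from the lists.

The problems \smis, \textsc{Vertex Cover}, \textsc{Max Cut} and \textsc{3-SAT} are NP-hard~\cite{Karp,GJS}.
Under the ETH, neither \smis nor \textsc{Max Cut} can be solved in time $2^{o(n+m)}$ on graphs with $n$ vertices and $m$ edges.
This follows from the Sparsification Lemma~\cite{IPZ} and the standard linear-size reductions from \textsc{3-SAT}; one for \textsc{Max Cut} is written out in~\cite[Section~3]{BC}.

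\subsection{Subdivisions}

\begin{proposition}[\cite{Poljak}]\label{prop:poljak}
If an odd divisor $p$ of $q$ does not divide $r$, then \smis is NP-hard on $\cH_{r,q}$.
\end{proposition}
\begin{proof}
Subdividing an edge twice increases $\alpha$ by exactly one.
So replacing each edge of a graph by a path of length $p$ increases $\alpha$ by $(p-1)/2$ per edge.
Every cycle of the new graph has length divisible by~$p$, hence not congruent to $r$ modulo~$q$.
\end{proof}

\subsection{Even-hole-free graphs}

\begin{proposition}[\cite{XV,TIN4}]\label{prop:ehf}
On even-hole-free graphs, \lcol can be solved in polynomial time, and \fvs and \oct in quasipolynomial time.
\end{proposition}
\begin{proof}
A graph containing $K_4$ is not 3-colorable.
An $n$-vertex $K_4$-free even-hole-free graph has treewidth $\Oh(\log n)$~\cite{XV}.
So the usual single-exponential algorithms for approximating treewidth and for list coloring run in polynomial time.

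By~\cite{TIN4}, an $n$-vertex even-hole-free graph has a tree decomposition whose bags have independence number at most $a=(\log n)^{\Oh(1)}$.
A decomposition with bound $8a$ can be found in time $2^{\Oh(a^2)}n^{\Oh(a)}$~\cite{DFGKM}.
An induced bipartite subgraph meets each of its bags in at most $16a$ vertices.
Dynamic programming over these intersections, each equipped with a 2-coloring or with a partition recording connectivity, takes time $n^{\Oh(a)}$.
\end{proof}

\section{Hardness of \textsc{Max Independent Set}}\label{sec:mis}

We define a graph $G$ and list the possible lengths of its holes.
We then encode an instance $F$ of \textsc{Max Cut} in an induced subgraph $G_F$ of~$G$.

\paragraph{The reduction.}
Fix an integer $d\in\{0,2\}$, an integer $k>d$, and an even integer $P\ge k+2$.
Let $F$ have vertices $v_1,\ldots,v_n$ and $m$ edges.
The graph $G$ has $2m$ \emph{rows}, indexed by the pairs $(e,s)\in E(F)\times\{0,1\}$.

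A \emph{position} is an element of $[(n+1)P]$.
It is \emph{doubled} if it lies in $[jP+1,jP+k]$ for some $j\in[n]$, and \emph{single} otherwise.
Row $i$ has one vertex $(i,p)$ at each single position $p$, and two vertices $(i,p,0)$ and $(i,p,1)$ at each doubled position~$p$.
Two vertices of a row at consecutive positions are joined by a \emph{row edge}, unless both positions are doubled and the third coordinates differ.
For $j\in[n]$ and $s\in\{0,1\}$, the \emph{lane} $L_{i,j,s}$ is the path
\[
 (i,jP+1,s),\ (i,jP+2,s),\ \ldots,\ (i,jP+k,s).
\]
Its \emph{entry} is $(i,jP+1,s)$, and its \emph{exit} is $(i,jP+k-sd,s)$.
If $d=2$, then for each $j\in[n]$ row $i$ also has a \emph{spare} vertex $z_{i,j}$.
It is incident with no row edge, and we assign it position $jP+1$.

For $j\in[n]$ and $s\in\{0,1\}$, let $K_j^s$ consist of the vertices of all the lanes $L_{i,j,s}$ from the entry up to and including the exit.
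We also put the spare vertices $z_{i,j}$ in $K_j^1$.
The set $K_j=K_j^0\cup K_j^1$ is the $j$th \emph{column}, and $K_j^0,K_j^1$ are its \emph{sides}.
We add all edges between $K_j^0$ and $K_j^1$, and call them \emph{column edges}.
There are no other edges.
Each side induces a union of paths, and vertices outside the columns have degree at most~3.
Hence $G$ is $K_5$-free.

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[x=1.15cm,y=1cm,
  w/.style={circle,draw,fill=white,inner sep=0pt,minimum size=6.5pt},
  b/.style={circle,draw,fill=black,inner sep=0pt,minimum size=6.5pt},
  g/.style={rectangle,draw,fill=black!25,inner sep=0pt,minimum size=4.5pt}]
  \foreach \y in {0,2.1} {
    \draw (-.5,\y)--(1,\y)--(2,\y+.4)--(4,\y+.4)--(5,\y)--(6.5,\y);
    \draw (1,\y)--(2,\y-.4)--(4,\y-.4)--(5,\y);
    \foreach \x in {0,1,5,6} \node[g] at (\x,\y) {};
    \foreach \x in {2,3,4} \node[w] at (\x,\y+.4) {};
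    \foreach \x in {3,4} \node[g] at (\x,\y-.4) {};
    \node[b] at (2,\y-.4) {};
    \node[b] at (2,\y-.9) {};
  }
  \node[anchor=east] at (-.6,2.1) {row $i$};
  \node[anchor=east] at (-.6,0) {row $i'$};
  \node[anchor=west] at (2.08,1.2) {\small $z_{i,j}$};
  \node[anchor=west] at (2.08,-.9) {\small $z_{i',j}$};
  \node at (2,2.95) {\small $jP+1$};
  \node at (4,2.95) {\small $jP+k$};
\end{tikzpicture}
\caption{Two rows crossing the column $K_j$, for $k=3$ and $d=2$.
White vertices are in $K_j^0$, black vertices are in $K_j^1$, and squares are in no column.
The column edges, which join every white vertex to every black vertex, are not drawn.}
\label{fig:lanes}
\end{figure}

We now define $G_F$.
Let $e=v_jv_{j'}$ with $j<j'$, let $s\in\{0,1\}$, and let $s'\in\{0,1\}$ be congruent to $s+k$ modulo~2.
In row $i=(e,s)$ we keep
\begin{itemize}
\item the exit of $L_{i,j,s}$, and the vertices that follow it on this lane;
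\item all vertices with position in $[jP+k+1,\,j'P]$, including the spare ones;
\item the entry of $L_{i,j',s'}$.
\end{itemize}
The graph $G_F$ is the subgraph of $G$ induced by the kept vertices.
It has $\Oh(Pnm)$ vertices and can be built in polynomial time.

\begin{lemma}\label{lem:holes}
Let $C$ be a long hole of $G$.
Either $d=2$ and $C$ has length~$5$, or $C$ has length
\[
 2(j'-j)P-2k+2+t+t'
\]
for some $j<j'$ in $[n]$, some $t\in\{2,\,d+1,\,2d+2\}$, and some $t'\in\{1,2\}$.
\end{lemma}
\begin{proof}
Say that a vertex outside $K_j$ is \emph{left} of $K_j$ if its position is at most $jP$, and \emph{right} of $K_j$ otherwise.
No edge joins the left of $K_j$ to its right.
Among the vertices of $K_j$, only entries have a neighbor on the left, and only exits have a neighbor on the right.

Call a column \emph{mixed} if $C$ meets both of its sides, and let $K_j$ be mixed.
If $C$ had two vertices on each side, then these four vertices would contain a 4-cycle, which is impossible in a long hole.
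So $C$ has exactly one vertex on some side.
This vertex has degree~2 in $C$, so $C$ has one or two vertices on the other side.
Therefore $C\cap K_j$ is a subpath $T_j$ of~$C$, and one of the following holds:
\begin{itemize}
\item $T_j$ has length~1, and its ends are on opposite sides;
\item $T_j$ has length~2, and its ends are on the same side.
\end{itemize}
The rest of $C$ is a path on at least two vertices that avoids $K_j$.
It lies entirely left or entirely right of~$K_j$.
In particular, at most two columns are mixed, since the middle one of three would have vertices of $C$ both on its left and on its right.
Note also that every edge of $C$ that is not in some $T_j$ is a row edge.

Suppose that no column is mixed.
Then $C$ consists of row edges.
Every cycle of row edges is formed by two lanes $L_{i,j,0}$ and $L_{i,j,1}$ and the two vertices next to them.
Such a cycle meets both sides of $K_j$, a contradiction.

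Suppose that $K_j$ is the only mixed column.
The edges of $C$ outside $T_j$ form a path $Q$ in a single row $i$.
Its ends are in $K_j$, and it has at least two internal vertices.
If these were left of $K_j$, then the ends of $Q$ would be the two entries of row $i$ in $K_j$.
The only neighbor of either entry on the left is $(i,jP)$, so $Q$ would have just one internal vertex.
Hence the internal vertices are right of $K_j$, and the ends of $Q$ are the two exits of row $i$ in $K_j$.
These are adjacent, so $T_j$ has length~1.
From either exit, $Q$ must follow the lane to $(i,jP+k+1)$.
Thus $Q$ has length $d+2$, and $C$ has length $d+3$.
As $C$ is long, $d=2$.

Finally, suppose that $K_j$ and $K_{j'}$ are mixed, with $j<j'$.
Then $C$ consists of $T_j$, $T_{j'}$, and two paths of row edges.
Each of the two paths goes from an exit in $K_j$ to an entry in $K_{j'}$, and its internal vertices are right of $K_j$ and left of $K_{j'}$.
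In the graph formed by the row edges of its row, each vertex at an intermediate single position separates the two ends of the path.
So the path advances by one position at every step.
If it starts in $K_j^s$, its length is
\[
 (j'P+1)-(jP+k-sd)=(j'-j)P-k+1+sd.
\]
Let $t'\in\{1,2\}$ be the length of $T_{j'}$.
Let $t$ be the length of $T_j$ plus the two terms $sd$ of the two paths.
If $T_j$ has length~1, then its ends are on opposite sides, and $t=d+1$.
Otherwise its ends are on the same side, and $t\in\{2,2d+2\}$.
Adding the four lengths gives the formula.
\end{proof}

We next compute the independence number of $G_F$.

\begin{lemma}\label{lem:alpha}
We have $\alpha(G_F)=\maxcut(F)+c$, where the integer $c$ can be computed from $F$ in polynomial time.
\end{lemma}
\begin{proof}
For $x\in\{0,1\}^n$, let $G_x$ be obtained from $G_F$ by deleting the vertices of $K_j^{1-x_j}$ for every $j\in[n]$.
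An independent set meets at most one side of each column, so $\alpha(G_F)=\max_x\alpha(G_x)$.
The graph $G_x$ has no column edge.
Hence $\alpha(G_x)$ is the sum of the independence numbers of its rows.

Consider the row $i=(e,s)$, where $e=v_jv_{j'}$ and $j<j'$, and let $s'$ be as in the definition of~$G_F$.
For each $\ell$ with $j<\ell<j'$, the lane $L_{i,\ell,x_\ell}$ is intact in $G_x$.
Let $R$ be the path from the exit of $L_{i,j,s}$ to the entry of $L_{i,j',s'}$ that uses these lanes.
It has
\[
 N_i=(j'-j)P-k+2+sd
\]
vertices, and $N_i\equiv k\pmod 2$.
All internal vertices of $R$ are in $G_x$.
Its first vertex is in $G_x$ if and only if $x_j=s$, and its last vertex is in $G_x$ if and only if $x_{j'}=s'$.

If $d=0$, row $i$ of $G_x$ has no vertex outside $R$.
If $d=2$, each $\ell$ with $j<\ell<j'$ leaves one additional piece.
When $x_\ell=1$, this is the isolated vertex $z_{i,\ell}$.
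When $x_\ell=0$, it is the two-vertex path at the end of $L_{i,\ell,1}$, which hangs from an internal vertex of~$R$.
Either piece adds exactly one to the independence number, since it contains a vertex of degree at most~1 whose closed neighborhood is the piece.
So the total contribution of these pieces does not depend on~$x$.

If $y\in\{0,1,2\}$ ends of $R$ are in $G_x$, then $R\cap G_x$ has independence number $\lceil(N_i-2+y)/2\rceil$.
This equals $\lfloor(N_i-1)/2\rfloor$ plus a \emph{bonus} of 0 or~1.

If $k$ is odd, the bonus is~1 exactly when $y=2$.
Here $s'=1-s$, so the two rows of $e$ receive a total bonus of~1 if $x_j\ne x_{j'}$, and~0 otherwise.

If $k$ is even, the bonus is~1 exactly when $y\ge1$.
Here $s'=s$, so the two rows of $e$ receive a total bonus of~2 if $x_j\ne x_{j'}$, and~1 otherwise.

In both cases,
\[
 \alpha(G_x)=c+\bigl|\{v_jv_{j'}\in E(F): x_j\ne x_{j'}\}\bigr|,
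\]
where $c$ does not depend on $x$.
Taking $x=(0,\ldots,0)$ shows that $c$ is the independence number of an explicit forest.
Maximizing over $x$ completes the proof.
\end{proof}

It remains to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
By Lemma~\ref{lem:alpha}, any fixed choice of $d,k,P$ gives a polynomial-time reduction from \textsc{Max Cut} to \smis on $K_5$-free graphs.
Every hole of $G_F$ is a hole of $G$, so Lemma~\ref{lem:holes} applies to it.

For (a), take $d=0$.
Choose $k\in[q]$ with $k\equiv2-b/2\pmod q$, and let $P\ge k+2$ be an even multiple of~$q$.
Then $t+t'\in\{2,3,4\}$.
So every long hole has length congruent to $4-2k$, $5-2k$ or $6-2k$ modulo~$q$, and $4-2k\equiv b\pmod q$.

For (b), take $d=2$ and $P=6$.
Then $t\in\{2,3,6\}$, so $t+t'\in\{3,4,5,7,8\}$.
For a long even hole, $t+t'$ is even, and hence divisible by~4.
The length of such a hole is therefore congruent to $2-2k$ modulo~4.
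Take $k=3$ if $b=0$, and $k=4$ if $b=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We start with $\cL_{r,q}$.
If $q=3$, then $r\in\{1,2\}$, and we apply Proposition~\ref{prop:poljak} with $p=3$.
If $q=4$ and $r$ is even, we apply Theorem~\ref{thm:tech}(b) with $b=2-r$.

Otherwise, either $q\ge5$, or $q=4$ and $r$ is odd.
Let $b$ be the even element of $\{r+1,r+2\}$.
The integers $b,b+1,b+2$ lie in $[r+1,r+4]$, and in $[r+1,r+3]$ when $r$ is odd.
None of them is congruent to $r$ modulo~$q$, so Theorem~\ref{thm:tech}(a) applies.

Now consider $\cH_{r,q}$.
If $r\not\equiv4\pmod q$, this class equals $\cL_{r,q}$.
If $r\equiv4\pmod q$ and $q$ has an odd prime factor $p$, then $r\equiv4\not\equiv0\pmod p$, and Proposition~\ref{prop:poljak} applies.
\end{proof}

\paragraph{The ETH lower bound.}
Only the sizes of the instances are needed here.

\begin{proof}[Proof of Corollary~\ref{cor:eth}]
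From a graph with $n$ vertices and $m$ edges, both our reduction and that of Proposition~\ref{prop:poljak} produce a graph with $N=\Oh((n+m)^2)$ vertices.
A $2^{o(\sqrt N)}$-time algorithm for these instances would solve \textsc{Max Cut} or \smis in general graphs in time $2^{o(n+m)}$.
\end{proof}

\section{Hardness of \textsc{Feedback Vertex Set}, \textsc{Odd Cycle Transversal} and \textsc{List 3-Coloring}}\label{sec:more}

Fix $q\ge2$ and an even integer $b$.
Choose $k\in[2,q+1]$ with $k\equiv3-b/2\pmod q$, and let $P\ge k+2$ be an even multiple of~$q$.

An \emph{array} with $n$ \emph{hubs} is built as follows.
Set $L=(n+1)P$, and take any number of disjoint paths on $L$ vertices, called \emph{rows}.
We refer to the vertices of a row by their positions $1,\ldots,L$.
For $j\in[n]$, the $j$th \emph{block} of a row consists of the positions in $[jP+1,jP+k]$.
Add pairwise nonadjacent hubs $h_1,\ldots,h_n$, and make $h_j$ adjacent to all vertices of the $j$th block of every row.
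An \emph{ear} on an edge of a row is a new vertex adjacent to exactly the two ends of that edge.

\begin{lemma}\label{lem:array}
Let $A$ be obtained from an array by adding ears.
Then $A$ is $K_4$-free, and every hole of $A$ has length congruent to $b$ modulo~$q$.
\end{lemma}
\begin{proof}
A clique has at most two row vertices, and at most one vertex that is a hub or an ear.
So $A$ is $K_4$-free.
The two neighbors of an ear are adjacent, so no hole contains an ear.
Let $C$ be a hole of the array.
It contains a hub, since the rows are paths.

If $C$ contains $h_j$, then $C-N[h_j]$ is connected.
In the array, $N[h_j]$ separates the hubs of index less than $j$ from those of index greater than~$j$.
Hence $C$ contains at most two hubs.
If $h_j$ were its only hub, then $C-h_j$ would be a subpath of a row with both ends in the $j$th block and an internal vertex outside this block.
This is impossible, as a block is a subpath.

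So $C$ contains exactly two hubs $h_j$ and $h_{j'}$, with $j<j'$.
Removing them leaves two subpaths of rows.
Each has one end in a $j$th block, the other end in a $j'$th block, and no further vertex in these blocks.
It therefore runs from position $jP+k$ to position $j'P+1$.
The length of $C$ is
\[
 2\bigl((j'-j)P-k+1\bigr)+4\equiv6-2k\equiv b\pmod q.\qedhere
\]
\end{proof}

\subsection{\textsc{Feedback Vertex Set} and \textsc{Odd Cycle Transversal}}

One reduction from \textsc{Vertex Cover} handles both problems.

\paragraph{The construction.}
Let $F$ have vertices $v_1,\ldots,v_n$ and $m$ edges.
Take the array with $n$ hubs and one row for each edge of~$F$.
In the row of $v_jv_{j'}$, add an ear on every edge except $\{jP+1,jP+2\}$ and $\{j'P+1,j'P+2\}$.
Since $k\ge2$, these two edges form triangles with $h_j$ and $h_{j'}$, respectively.
Call the resulting graph $A_F$, and set
\[
 \kappa=\tau(F)+m(L/2-1).
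\]

\begin{lemma}\label{lem:fvs}
Every vertex set meeting all triangles of $A_F$ has size at least $\kappa$.
Some set of $\kappa$ vertices meets all cycles of $A_F$.
\end{lemma}
\begin{proof}
Let $X$ meet all triangles, and let $S=\{v_j:h_j\in X\}$.
Consider the row of an edge $e$, together with its ears.
The edges $\{2t,2t+1\}$ with $t\in[L/2-1]$ are pairwise disjoint, and all of them have ears.
So $X$ contains at least $L/2-1$ vertices of this row and its ears.

Suppose that $S$ contains no end of~$e$.
Then each of the $L/2$ disjoint edges $\{2t-1,2t\}$ forms a triangle with its ear or with a hub outside $X$.
In this case $X$ contains at least $L/2$ vertices of the row and its ears.
If $u$ edges of $F$ have no end in $S$, we obtain
\[
 |X|\ge|S|+u+m(L/2-1)\ge\kappa,
\]
because adding one end of each of these $u$ edges to $S$ gives a vertex cover.

For the second statement, let $S$ be a minimum vertex cover of $F$, and delete the hubs $h_j$ with $v_j\in S$.
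For each edge $e$ of $F$, pick an end $v_j\in S$.
In the row of $e$, delete the even positions that are at most $jP$, and the odd positions that are at least $jP+3$.
This removes $L/2-1$ vertices from each row, so $\kappa$ vertices are deleted in all.

The only surviving edge of this row is $\{jP+1,jP+2\}$.
It has no ear, and $h_j$ has been deleted.
So every ear has degree at most~1 in what remains.
Once the ears are removed, every surviving row vertex has degree at most~1.
The hubs are pairwise nonadjacent, so no cycle survives.
\end{proof}

Both a feedback vertex set and an odd cycle transversal meet all triangles, and a set meeting all cycles is a solution to both problems.
By Lemma~\ref{lem:fvs}, both optima on $A_F$ equal $\kappa$.
With Lemma~\ref{lem:array}, this proves Theorem~\ref{thm:more} for these two problems.

\subsection{\textsc{List 3-Coloring}}

We reduce from \textsc{3-SAT}, where each clause has three distinct variables.

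\paragraph{The construction.}
Let $\varphi$ be a formula on variables $x_1,\ldots,x_n$.
Take the array with $n$ hubs and one row for each clause.
Every hub has list $\{1,2\}$.
Color~1 on $h_j$ means that $x_j$ is true, and color~2 means that it is false.
In the row of a clause, we proceed as follows.
\begin{itemize}
\item Positions $1$ and $L$ have list $\{3\}$.
\item For each literal of the clause, let $x_j$ be its variable, and let $c\in\{1,2\}$ be the color of $h_j$ that makes it true.
Position $jP$ has list $\{c,3\}$, and we call the edge $\{jP,jP+1\}$ \emph{open}.
\item All other positions have list $\{1,2,3\}$.
\item Every edge $\{2t,2t+1\}$ that is not open receives an ear with list $\{1,2\}$.
\end{itemize}
Call the resulting graph $A_\varphi$.
As $P\ge k+2$, none of the positions $1$, $L$ and $jP$ lies in a block.

\begin{lemma}\label{lem:list}
The graph $A_\varphi$ can be properly colored from its lists if and only if $\varphi$ is satisfiable.
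\end{lemma}
\begin{proof}
Take a proper coloring from the lists, and consider the row of a clause.
Suppose that every edge $\{2t,2t+1\}$ has an end of color~3.
Position~1 has color~3, so by induction every odd position has color~3.
Then positions $L-1$ and $L$ both have color~3, a contradiction.

Hence the ends of some edge $\{2t,2t+1\}$ have colors 1 and~2.
This edge has no ear, so it is an open edge $\{jP,jP+1\}$.
Let $\{c,3\}$ be the list of position $jP$.
Then position $jP$ has color $c$, and position $jP+1$ has color $3-c$.
The latter is adjacent to $h_j$, so $h_j$ has color~$c$.
Thus the colors of the hubs satisfy every clause.

Conversely, color the hubs according to a satisfying assignment.
For each clause, pick a true literal.
Let $x_j$ be its variable, and let $c$ be the color of $h_j$.
In the row of this clause, give color~3 to the odd positions less than $jP$ and to the even positions greater than $jP+1$.
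These positions form an independent set containing $1$ and~$L$.

Give each remaining vertex of a block the color in $\{1,2\}$ that its hub does not have.
Give each other remaining vertex of the row a color of $\{1,2\}$ from its list.
The only edge of the row with no end of color~3 is the open edge $\{jP,jP+1\}$, and its ends receive $c$ and $3-c$.
Every edge with an ear has an end of color~3, so a color in $\{1,2\}$ is available for the ear.
\end{proof}

Lemmas~\ref{lem:array} and~\ref{lem:list} complete the proof of Theorem~\ref{thm:more}.

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
The case $(r,q)=(0,2)$ is Proposition~\ref{prop:ehf}.
For every other pair, some $b\in\{0,2\}$ is not congruent to $r$ modulo~$q$.
The hard instances of Theorem~\ref{thm:more} for this $b$ belong to $\cH_{r,q}$.
\end{proof}

\paragraph*{AI disclosure.}
The proofs and the text of this paper were produced by an AI system.

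\end{document}
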